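\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\allowdisplaybreaks

\title[Yang-Mills blowup beyond spherical symmetry]{On the stability of self-similar Yang-Mills blowup beyond spherical symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the explicit self-similar solution of the $\mathrm{SO}(d)$ Yang-Mills equations on $\R^{1,d}$, $d\geq5$, under perturbations that are not spherically symmetric. We prove that, up to gauge, all unstable modes belong to sixteen explicit representations of $\mathrm O(d)$. The list is the same in every dimension. As a consequence, the solution is mode stable and nonlinearly stable under perturbations that have only the finite symmetry group of a cube. This holds in all energy-supercritical dimensions, including $d=5$.
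\end{abstract}

\maketitle

\section{Introduction}

\noindent Self-similar solutions provide the simplest singularities of supercritical wave equations, and one wants to know whether these singularities survive a perturbation of the data. For the hyperbolic Yang-Mills equations this question has been studied in the equivariant class. There the field is described by one radial function, and the spectral problem is a scalar ODE.

Outside this class one meets infinitely many coupled ODE systems, which are nonself-adjoint and have a gauge freedom. In this paper we treat all but sixteen of them by a single estimate that is uniform in the dimension. This is enough to replace spherical symmetry by a finite symmetry group in the stability theory.

\subsection{The Yang-Mills model}
Let $d\geq5$ and $\g=\mathfrak{so}(d)$, and write $u\wedge v=uv^T-vu^T$. We use the metric $\mathrm{diag}(-1,1,\dots,1)$ and the summation convention. Greek indices run from $0$ to $d$ and Latin indices from $1$ to $d$. The Yang-Mills equations for $A_\mu:\R^{1,d}\to\g$ read
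\begin{equation}\label{eq:YM}
D^\mu F_{\mu\nu}=0,\qquad D_\mu=\partial_\mu+[A_\mu,\cdot\,],\qquad F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+[A_\mu,A_\nu].
\end{equation}
They are time reversible. We let time run backwards, so that blowup occurs as $t$ decreases to $0$, and we work in the cone $\mathcal C=\{t>0,\ |x|\leq t\}$.

From now on $A$ denotes the solution found by Bizo\'n \cite{B02} for $d=5$ and by Bizo\'n and Biernat \cite{BB15} in general,
\[
A_0=0,\qquad A_j=\frac{\alpha}{Q}\,x\wedge e_j,\qquad Q=bt^2+|x|^2,
\]
where
\[
\alpha=2+2\sqrt{\tfrac{d-4}{3(d-2)}},\qquad b=\tfrac13\Big(2(d-4)+\sqrt{3(d-2)(d-4)}\Big).
\]
The symbols $D$ and $F$ refer to this solution, and $\Box=D^\mu D_\mu$. With $\kappa=d-2$ we have
\begin{equation}\label{eq:const}
8(1+b)=\kappa\alpha^2,\qquad 3\kappa\alpha=6b+2d+4,\qquad b\geq d-\tfrac{10}3,\qquad \tfrac83\leq\alpha<\tfrac{19}6 .
\end{equation}
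For $d=5$ one has $\alpha=\frac83$ and $b=\frac53$. In that case $-\alpha|x|^2/Q$ is the solution $\psi_0$ of \cite{CDGH16}, up to the sign convention in the ansatz.

\subsection{The mode stability problem}
Linearizing Eq.~\eqref{eq:YM} at $A$ gives
\begin{equation}\label{eq:lin}
\Box a_\nu+2[a^\mu,F_{\mu\nu}]-D_\nu D^\mu a_\mu=0 .
\end{equation}
We complexify $\g$ in all linear problems. A \emph{mode} with eigenvalue $\lambda$ is a solution $a\in C^\infty(\mathcal C)$ of Eq.~\eqref{eq:lin} whose components are homogeneous of degree $-\lambda-1$. It is \emph{unstable} if $\Re\lambda\geq0$. It is \emph{pure gauge} if $a_\mu=D_\mu\chi$ for some $\chi\in C^\infty(\mathcal C)$ that is homogeneous of degree $-\lambda$. Time translation produces the unstable mode $\partial_tA$, with $\lambda=1$.

The group $\mathrm O(d)$ acts on $\g$-valued functions and one-forms by pullback combined with conjugation, and it fixes $A$. Hence every mode splits into isotypic components, which are modes themselves. We call the irreducible representations of $\mathrm O(d)$ \emph{types} and label them by Young diagrams. Let $\cP_k$ be the space of $\g$-valued one-forms on $\R^d$ whose coefficients are homogeneous polynomials of degree $k$. A type is \emph{low} if it occurs in $\cP_0\oplus\cP_1\oplus\cP_2$, and \emph{high} otherwise. By the tensor product rule recalled in \S\ref{sec:rep}, there are sixteen low types:
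\begin{gather*}
[0],\ [1],\ [2],\ [3],\ [1,1],\ [2,1],\ [3,1],\ [4,1],\ [2,2],\ [3,2],\\
[1,1,1],\ [2,1,1],\ [3,1,1],\ [2,2,1],\ [1,1,1,1],\ [2,1,1,1].
\end{gather*}
The trivial type $[0]$ is the usual equivariant class $a_0=0$, $a_j=u(t,|x|)\,x\wedge e_j$.

\begin{definition}
A closed subgroup $\Gamma\subset\mathrm O(d)$ is \emph{admissible} if the multiples of $x\wedge e_j\,dx^j$ are the only $\Gamma$-invariant elements of $\cP_0\oplus\cP_1\oplus\cP_2$. We call $A$ \emph{mode stable relative to $\Gamma$} if every $\Gamma$-invariant unstable mode is pure gauge, after subtraction of a multiple of $\partial_tA$ in the case $\lambda=1$.
\end{definition}

The symmetry group of the cube, which consists of the signed permutation matrices, is admissible. Indeed, invariance under sign changes forces a matrix entry $a_j^{pq}$ to be odd in each coordinate that appears exactly once among $j,p,q$, and even in the other coordinates. In degree at most two this leaves $a_j=\sum_pc_{pj}x_p\,e_p\wedge e_j$. Permutations then force the $c_{pj}$ to be equal.

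\subsection{The main results}

\begin{thm}\label{thm:main}
Let $d\geq5$. Every unstable mode is the sum of a pure gauge mode and a mode all of whose components are of low type. Moreover, $A$ is mode stable relative to every admissible group, in particular relative to the symmetry group of the cube.
\end{thm}

The nonlinear counterpart is as follows. We write $B_R$ for the closed ball of radius $R$ in $\R^d$.

\begin{thm}\label{thm:nonlin}
Let $d\geq5$, let $\Gamma$ be admissible, and let $s$ be a sufficiently large integer. There are $\delta_0,\omega_0,C>0$ with the following property. Suppose $\hat A,\hat E$ are smooth $\Gamma$-invariant $\g$-valued one-forms on $B_2$ with $\partial_j\hat E_j+[\hat A_j,\hat E_j]=0$ and
\[
\delta:=\|(\hat A-A(1,\cdot),\hat E-\partial_tA(1,\cdot))\|_{H^s\times H^{s-1}(B_2)}\leq\delta_0 .
\]
Then there exist $T$ with $|T|\leq C\delta$ and a smooth solution $\tilde A=A(t-T,x)+a$ of Eq.~\eqref{eq:YM} on $\{T<t\leq1,\ |x|\leq t-T\}$ such that $\tilde A_0=0$, $\tilde A_j=\hat A_j$, $\partial_t\tilde A_j=\hat E_j$ at $t=1$, and
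\[
(t-T)\|a(t,(t-T)\,\cdot)\|_{H^s(B_1)}+(t-T)^2\|(\partial_ta)(t,(t-T)\,\cdot)\|_{H^{s-1}(B_1)}\leq C\delta\,(t-T)^{\omega_0}.
\]
In particular, the curvature of $\tilde A$ at $x=0$ blows up like $(t-T)^{-2}$.
\end{thm}

The constraint does not restrict $\hat A$. Given any invariant pair $(\hat A,E)$ close to the data of $A$, one can take $\hat E=E+\hat D\chi$, where $\hat D$ is the covariant derivative of $\hat A$ and $\chi$ solves the Dirichlet problem for $\hat D_j\hat D_j\chi=-\hat D_jE_j$.

For $\Gamma=\mathrm O(d)$, mode stability was proved by Costin, Donninger, Glogi\'c and Huang \cite{CDGH16} when $d=5$, and by Glogi\'c \cite[\S3]{Glo22} for all $d\geq5$. We use their result for the type $[0]$, in the following form.
\begin{quote}
(E) For $d\geq5$, every unstable mode with $a_0=0$ and $a_j=u(t,|x|)\,x\wedge e_j$ is a multiple of $\partial_tA$.
\end{quote}
Nonlinear stability in the equivariant class is due to Donninger \cite{Don14}, with extensions in \cite{Glo22,Glo24,DO24}.

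For wave maps, symmetry assumptions were removed by Weissenbacher, Koch and Donninger \cite{WKD25} and by Donninger and Moscatelli \cite{DM26a,DM26b}. In that problem the decomposition into types leads to scalar equations. Greilhuber and Wallauch \cite{GW26} recently proved mode stability without symmetry for the Weinkove soliton of the Yang-Mills heat flow in five dimensions, where the problem is self-adjoint.

We take the decomposition into types from these works, and the background gauge is used in the same way in \cite{GW26}. The passage to a three-term recurrence, after a M\"obius change of variable, comes from \cite{CDGH16,CDG17,Glo22}. The new ingredients are a gauge in which the recurrence has only three terms for the full system, and a weighted energy estimate for this matrix recurrence. The estimate replaces the quasi-solutions of the scalar theory, and all its constants can be checked by hand.

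We stop short of the complete answer, which would be the determination of all unstable modes without any symmetry. Theorem \ref{thm:main} reduces that problem, in each dimension, to the fifteen nontrivial low types, and we make no claim about them. They contain the modes generated by spatial translations and Lorentz boosts.

\section{Removal of the gauge freedom}

\subsection{Interlude on representations of $\mathrm O(d)$}\label{sec:rep}
We use the following standard facts, see e.g.\ \cite{GW09}. Let $V=[1]$ be the defining representation, and let $\cH_q=[q]$ be the space of harmonic polynomials of degree $q$. The product $V\otimes\pi$ is the sum of the diagrams obtained from $\pi$ by adding or removing one box, omitting those with more than $d$ boxes in the first two columns. The Casimir operator acts on $\pi$ by $c(\pi)=\sum_i\pi_i(\pi_i+d-2i)$. For $q\geq2$,
\begin{equation}\label{eq:CG}
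\g\otimes\cH_q=[q+1,1]\oplus[q,1,1]\oplus[q]\oplus[q-1,1].
\end{equation}

We set $\sigma_j=[x\wedge e_j,\cdot\,]$. For a spatial one-form $a$ we write $x\cdot a=x_ja_j$ and $\sigma\cdot a=\sigma_ja_j$, and we define
\begin{gather*}
\cT_0=\sigma_j\partial_j,\qquad K=-\sigma_j\sigma_j,\qquad (Sa)_j=[e_i\wedge e_j,a_i],\qquad \cT=\cT_0-2S,\\
(Ja)_j=\sigma_j(x\cdot a)-x_j\,\sigma\cdot a .
\end{gather*}
The operators $\cT_0$ and $\cT$ commute with multiplication by radial functions, preserve harmonic polynomials of each degree, and are symmetric on $L^2(\mathbb S^{d-1})$.

On a summand $\pi$ of \eqref{eq:CG} we have $\cT_0=\frac12(c([q])+c([1,1])-c(\pi))$. Thus $\cT_0$ equals $-q$, $2$, $\kappa$, $q+\kappa$ on the four summands, in this order. Similarly, $S$ equals $-\kappa$, $-2$, $1$ on the summands of $V\otimes\g=[1]\oplus[1,1,1]\oplus[2,1]$.

A type that occurs in $\g\otimes\cH_q$ with $q\geq1$ also occurs in $\cP_{q-1}$, by taking the gradient, and $\g$ itself is a low type. So we only need to consider types that occur in some $\cP_k$.

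\begin{lem}\label{lem:rep}
Let $\pi$ be a high type, and let $\ell\geq3$ be the least degree such that $\pi$ occurs in $\cP_\ell$. Then $\pi$ occurs in $V\otimes\g\otimes\cH_q$ only for $q=\ell+2i$, and in $\g\otimes\cH_q$ only for $q=\ell+1+2i$, with $i\geq0$. On these components we have $\cT\leq\tau_i$ and $\cT_0\leq\tau_i$, respectively, where
\[
\tau_0=2\kappa,\qquad\tau_i=\ell+2i+3\kappa\quad(i\geq1).
\]
\end{lem}

\begin{proof}
The values of $q$ follow from the minimality of $\ell$ and the action of $-I$. The bounds for $i\geq1$ follow from $\cT_0\leq q+\kappa$ and $-S\leq\kappa$.

Let $i=0$. Since $[\ell-1,1]\subset\g\otimes\cH_{\ell-2}$, the type $\pi$ does not occur in $V\otimes[\ell-1,1]$. In particular, $\pi\neq[\ell,1]$ and $\pi\neq[\ell-1]$. The first of these gives $\cT_0\leq\kappa$ on the $\pi$-component of $\g\otimes\cH_{\ell+1}$.

For one-forms, suppose first that $\pi\neq[\ell+1]$. Then $\pi$ does not occur in $V\otimes[\ell]$. Hence $\cT_0\leq2$ and $-S\leq2$ on its component, and $\cT\leq6\leq2\kappa$.

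The type $[\ell+1]$ has multiplicity two. Its component is spanned by the forms $a_j'=\nabla Y\wedge e_j$ and $a''_j=x\wedge\nabla\partial_jY$ with $Y\in\cH_{\ell+1}$. One computes
\[
\cT_0a'=-\ell a'-a'',\qquad Sa'=-\kappa a',\qquad \cT_0a''=\kappa a'',\qquad Sa''=\ell a'+a''.
\]
So $2\kappa-\cT$ has the matrix $\left(\begin{smallmatrix}\ell&2\ell\\1&\kappa+2\end{smallmatrix}\right)$, whose trace and determinant are positive.
\end{proof}

We also need the following matrices, which are homogeneous quadratic polynomials in $x$. The first acts on $\g$ and the second on $V\otimes\g$:
\[
M_0=\frac8\kappa K,\qquad M=\frac8\kappa\Big(K-2|x|^2S+2J-\frac4\alpha J\Big).
\]

\begin{lem}\label{lem:M}
For $|x|=1$, the matrices $M_0$ and $M$ are symmetric, with spectrum in $[0,24]$. Moreover, $|\sigma\chi|\leq\sqrt\kappa\,|\chi|$ and $|\sigma\cdot a|\leq\sqrt\kappa\,|a|$.
\end{lem}

\begin{proof}
We take $x=e_d$ and let $p,q<d$. The operator $K$ equals $\kappa$ on $e_d\wedge e_p$ and $2$ on $e_p\wedge e_q$. This proves the assertions about $M_0$ and $\sigma$.

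The operator $S-J$ annihilates $a_d$ and acts on the other components by $a_p\mapsto[e_q\wedge e_p,a_q]$. Therefore $K-2(S-J)$ has the following eigenvalues.
\begin{itemize}
\item On $a_p=e_d\wedge He_p$ it equals $3\kappa$, $\kappa-2$, $\kappa+2$, for $H$ a multiple of the identity, symmetric and trace-free, and antisymmetric, respectively.
\item On $a_p\in\mathfrak{so}(d-1)$ it equals $2\kappa$, $6$, $0$, on the parts $[1]$, $[1,1,1]$, $[2,1]$ under $\mathrm O(d-1)$.
\item On $a_d\in e_d\wedge\R^{d-1}$ it equals $\kappa$, and on $a_d\in\mathfrak{so}(d-1)$ it equals $2$.
\end{itemize}
The symmetric operator $J$ only couples the two spaces in the last item to the isomorphic spaces in the first two items. With $c=4/\alpha\leq\frac32$, the two resulting blocks of $\frac\kappa8M$ are
\[
\begin{pmatrix}2\kappa&c\sqrt\kappa\\c\sqrt\kappa&\kappa\end{pmatrix},\qquad
\begin{pmatrix}\kappa+2&c\sqrt2\\c\sqrt2&2\end{pmatrix}.
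\]
Since $\kappa\geq3$, both blocks and all remaining eigenvalues lie between $0$ and $3\kappa$.
\end{proof}

\subsection{The gauge-fixed problem}
In the background gauge $D^\mu a_\mu=0$, Eq.~\eqref{eq:lin} becomes
\begin{equation}\label{eq:gf}
\Box a_\nu+2[a^\mu,F_{\mu\nu}]=0 .
\end{equation}
We shall also impose the condition $x^\mu a_\mu=ta_0+x\cdot a=0$. The curvature is
\begin{gather*}
F_{0j}=-\frac{2\alpha bt}{Q^2}\,x\wedge e_j,\\
F_{ij}=\Big(\frac{2\alpha}Q-\frac{\alpha^2|x|^2}{Q^2}\Big)e_i\wedge e_j+\frac{\alpha^2-2\alpha}{Q^2}(x_i\,x\wedge e_j-x_j\,x\wedge e_i),
\end{gather*}
and it satisfies $x^\nu F_{\mu\nu}=0$. By \eqref{eq:const}, the equation $\Box\chi=0$ reads
\begin{equation}\label{eq:chi}
(\partial_t^2-\Delta)\chi=\frac{2\alpha}Q\cT_0\chi-\frac{1+b}{Q^2}M_0\chi .
\end{equation}
If $x^\mu a_\mu=0$ and $\phi:=-a_0=x\cdot a/t$, then Eq.~\eqref{eq:gf} reads
\begin{align}
(\partial_t^2-\Delta)a_j&=\frac{2\alpha}Q(\cT a)_j-\frac{1+b}{Q^2}(Ma)_j+\frac{4\alpha b}{Q^2}\sigma_j(x\cdot a),\label{eq:a}\\
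(\partial_t^2-\Delta)\phi&=\frac{2\alpha}Q\cT_0\phi-\frac{1+b}{Q^2}M_0\phi+\frac{4\alpha bt}{Q^2}\,\sigma\cdot a.\label{eq:phi}
\end{align}
Note that Eq.~\eqref{eq:a} is a closed system for the spatial components.

We call a field \emph{high} if all its components of low type vanish. In Section \ref{sec:abs} we prove the following result.

\begin{thm}\label{thm:gf}
Let $\Re\lambda\geq0$.
\begin{enumerate}
\item A high solution $\chi\in C^\infty(\mathcal C)$ of $\Box\chi=0$ that is homogeneous of degree $-\lambda$ vanishes.
\item A high solution $a\in C^\infty(\mathcal C)$ of Eq.~\eqref{eq:gf} that is homogeneous of degree $-\lambda-1$ and satisfies $x^\mu a_\mu=0$ vanishes.
\end{enumerate}
\end{thm}

The next proposition shows that the gauge conditions cost nothing.

\begin{prop}\label{prop:gauge}
Every high unstable mode is pure gauge. Moreover, part (2) of Theorem \ref{thm:gf} holds without the assumption $x^\mu a_\mu=0$.
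\end{prop}

\begin{proof}
Let $a$ be high and homogeneous of degree $-\lambda-1$. Put $\cG=D^\mu a_\mu$ and $\psi=x^\mu a_\mu$, which have degrees $-\lambda-2$ and $-\lambda$. We have $x^\nu\Box a_\nu=\Box\psi-2\cG$ and $x^\mu A_\mu=0$. Hence contracting Eq.~\eqref{eq:lin} with $x^\nu$ gives
\begin{equation}\label{eq:contr}
\Box\psi+\lambda\cG=0 .
\end{equation}

Suppose $a$ is a mode with $\lambda\neq0$. The mode $a+\lambda^{-1}D\psi$ satisfies $x^\mu a_\mu=0$. By Eq.~\eqref{eq:contr} it is also in the background gauge, so it vanishes by part (2) of Theorem \ref{thm:gf}.

Suppose $\lambda=0$. Then $\psi=0$ by Eq.~\eqref{eq:contr} and part (1). By part (1) and Lemma \ref{lem:sg} below, the number $-1$ lies in the resolvent set of the generator associated with $\Box$ on high functions, for every large Sobolev index. This yields a smooth high $\chi$ of degree $0$ with $\Box\chi=-\cG$. The mode $a+D\chi$ satisfies both gauge conditions, so it vanishes.

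Finally, let $a$ solve Eq.~\eqref{eq:gf}. The left-hand side of Eq.~\eqref{eq:lin} has vanishing covariant divergence for every $a$, so $\Box\cG=0$. Part (1) gives $\cG=0$. Then Eq.~\eqref{eq:contr} holds, and part (1) gives $\psi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For the first assertion, subtract the low components and apply Proposition \ref{prop:gauge}. If $\Gamma$ is admissible, then no nontrivial low type contains a nonzero $\Gamma$-invariant vector. Hence the low part of a $\Gamma$-invariant mode is of type $[0]$, and (E) applies.
\end{proof}

\section{Absence of high unstable modes for the gauge-fixed problem}\label{sec:abs}

\noindent In this section we prove Theorem \ref{thm:gf}. It suffices to consider a single high type $\pi$. Let $\ell\geq3$ be as in Lemma \ref{lem:rep}. The index $n$ runs over $0,2,4,\dots$, and we put
\[
h_n=\ell+n+2,\qquad m_n=\lambda+h_n,\qquad \theta_n=\frac1{m_n(m_n-2)} .
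\]
We set $p=\ell$ when dealing with one-forms and $p=\ell+1$ when dealing with functions. Norms and inner products are those of $L^2(\mathbb S^{d-1})$.

\begin{lem}\label{lem:exp}
Let $w$ be the function $\chi$, or the spatial part of $a$, in Theorem \ref{thm:gf}. Then
\[
w=t\sum_nQ^{-m_n/2}P_n,\qquad\limsup_{n\to\infty}\|P_n\|^{1/n}\leq1,
\]
where $P_n$ is a homogeneous polynomial in $x$ of degree $p+n$ and of type $\pi$.
\end{lem}

\begin{proof}
The harmonic polynomials of type $\pi$ form a finite-dimensional space. Let $Y_i$ be an orthonormal basis of homogeneous elements, of degrees $q_i$. Then $w(1,x)=\sum_ic_i(z)Y_i(x)$ with $z=|x|^2$ and $c_i\in C^\infty[0,1]$. By homogeneity, Eq.~\eqref{eq:chi} or Eq.~\eqref{eq:a} becomes a system
\[
z(1-z)c''+C_1(z)c'+C_0(z)c=0,
\]
whose coefficients are rational, with no finite pole other than $z=-b$.

The points $0$ and $1$ are singularities of the first kind for the system satisfied by $(c,c')$. At such a point formal power series solutions converge \cite[Ch.~4]{CL55}, and no nonzero solution vanishes to infinite order. Hence $c$ is analytic on $[0,1]$, and it extends holomorphically to the half-plane $\Re z>-b/2$.

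The map $y=z/(b+z)$ sends this half-plane onto the unit disc. We expand $(b+z)^{(m_0+q_i-p)/2}c_i(z)$ in powers of $y$. Collecting the polynomials $z^kY_i$ according to their degree gives the claim.
\end{proof}

Let $P$ be a homogeneous polynomial of degree $k$, and let $\varepsilon=\pm1$. Direct differentiation, with $bt^2=Q-|x|^2$, gives
\begin{multline}\label{eq:box}
(\partial_t^2-\Delta)\big(t^{\frac{1-\varepsilon}2}Q^{-\frac m2}P\big)\\
=t^{\frac{1-\varepsilon}2}Q^{-\frac m2}\Big[-\Delta P+\frac{m\,(b(m+\varepsilon)+2k+d)}{Q}P-\frac{(1+b)m(m+2)|x|^2}{Q^2}P\Big].
\end{multline}
We normalize the coefficients by $P_n=m_0m_2\cdots m_{n-2}\,X_n$ and set $X_{-2}=0$. On the unit sphere we define
\begin{multline*}
(\cL_\varepsilon X)_n=\Big(b(m_n+\varepsilon)+2(p+n)+d-\frac{2\alpha}{m_n}\cT\Big)X_n\\
-\Delta X_{n+2}-(1+b)(1-\theta_nM)X_{n-2}.
\end{multline*}
For functions, $\cT$ and $M$ are replaced by $\cT_0$ and $M_0$.

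By Eq.~\eqref{eq:box}, Eq.~\eqref{eq:chi} becomes $\cL_{-1}X=0$. For one-forms we write $R_n$ in place of $X_n$. Then $\phi=x\cdot a/t$ has an expansion without the factor $t$, and its normalized coefficients are $\Phi_n=x\cdot R_n$. Eqs.~\eqref{eq:a} and \eqref{eq:phi} become
\begin{equation}\label{eq:rec}
(\cL_{-1}R)_n=4\alpha b\,\theta_n\,\sigma\Phi_{n-2},\qquad
(\cL_{1}\Phi)_n=4\alpha\Big(\frac{\sigma\cdot R_n}{m_n}-\theta_n\,\sigma\cdot R_{n-2}\Big).
\end{equation}

The idea is to choose weights that balance the two off-diagonal terms of $\cL_\varepsilon$. We set
\[
d_n=n(n+2p+\kappa),\qquad g_0=1,\qquad g_{n+2}=\frac{d_{n+2}}{1+b}\,g_n .
\]
Since $d_{n+2}/|m_n|^2\to1$, Lemma \ref{lem:exp} shows that $g_n\|X_n\|^2$ decays geometrically. The same holds for $\Phi_n$. Thus all sums below converge absolutely.

\begin{lem}\label{lem:coer}
Let $c_0=\frac{11}5$ and $c_n=\frac65$ for $n\geq2$. For one-forms with $\varepsilon=-1$, and for functions with $\varepsilon=\pm1$, we have
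\[
\Re\sum_ng_n\langle(\cL_\varepsilon X)_n,X_n\rangle\geq b\sum_n(c_n+1+\varepsilon)\,g_n\|X_n\|^2 .
\]
\end{lem}

\begin{proof}
We decompose $X_n=\sum_iX_{n,i}$ into spherical harmonics of degree $p+2i$, where $0\leq2i\leq n$. On the sphere, $\Delta$ acts on $X_{n,i}$ as multiplication by $d_n-\delta_i\geq0$, where $\delta_i=2i(2i+2p+\kappa)$.

Let $\rho_n\geq0$ be the least number with $\|1-\theta_nM\|\leq1+\rho_n$. Then
\begin{align*}
|\langle\Delta X_{n+2},X_n\rangle|&\leq\frac12\sum_i(d_{n+2}-\delta_i)\Big(\frac{\|X_{n,i}\|^2}{n+3}+(n+3)\|X_{n+2,i}\|^2\Big),\\
|\langle(1-\theta_{n+2}M)X_n,X_{n+2}\rangle|&\leq\frac{1+\rho_{n+2}}2\Big(\frac{\|X_n\|^2}{n+3}+(n+3)\|X_{n+2}\|^2\Big).
\end{align*}
Put $\zeta_n=(\Re m_n)^2/|m_n|^2$, so that $0\leq\Re(1/m_n)\leq\zeta_n/h_n$. By Lemma \ref{lem:rep}, the sum in question is bounded below by a sum of the terms $g_n\|X_{n,i}\|^2$, with coefficients
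\begin{multline}\label{eq:coef}
b(h_n+\varepsilon)+2(p+n)+d-\frac{d_{n+2}-\delta_i/2}{n+3}\\
-(1+b)(n+1)\Big(1-\frac{\delta_i}{2d_n}\Big)-\frac{2\alpha\tau_i\zeta_n}{h_n}-E_n,
\end{multline}
where
\[
E_n=\frac{\rho_{n+2}\,d_{n+2}}{2(n+3)}+\frac{(1+b)(n+1)\rho_n}2 .
\]
The two terms with the factor $(1+b)(n+1)$ are absent for $n=0$.

We now show that the decrease of $\zeta_n$ with $\omega=\Im\lambda$ compensates for $E_n$. Write $m=m_n$, $h=h_n$ and $\zeta=\zeta_n$. Let $\theta=1/(m(m\pm2))$, where the minus sign is needed only for $n\geq2$, and put $\Lambda_\pm=h(h\pm2)-12>0$. For $0\leq\xi\leq24$,
\[
|1-\theta\xi|\leq\tfrac12(1+|1-\theta\xi|^2)\leq1+\xi\,(12|\theta|^2-\Re\theta).
\]
Moreover, $12|\theta|^2-\Re\theta\leq(\omega^2-\Lambda_\pm)|\theta|^2$. If the last expression is positive, it is at most
\[
\frac{\omega^2}{|m|^2}\cdot\frac{\omega^2-\Lambda_\pm}{\omega^4}\leq\frac{1-\zeta}{4\Lambda_\pm}.
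\]
By Lemma \ref{lem:M}, we obtain $\rho_{n+2}\leq6(1-\zeta)/\Lambda_+$ and $\rho_n\leq6(1-\zeta)/\Lambda_-$.

Since $h\geq5$, we have $\Lambda_+\geq\frac{23}{25}h^2$ and $d_{n+2}/(n+3)\leq2h+\kappa\leq\frac15(d+8)h$. For $n\geq2$ we have $h\geq7$, so $h(n+1)\leq h(h-4)\leq\Lambda_-$. With \eqref{eq:const} this gives
\[
E_n\leq\big(d+8+3(1+b)\big)\frac{1-\zeta}h\leq4\alpha\kappa\,\frac{1-\zeta}h\leq2\alpha\tau_i\,\frac{1-\zeta}h .
\]

It follows that \eqref{eq:coef} is at least
\[
\gamma_n(p,i)+(\ell+1+\varepsilon-p)\,b-\frac{2\alpha\tau_i}{h_n},
\]
where
\begin{equation}\label{eq:gamma}
\begin{aligned}
\gamma_0(p,0)&=b(p+1)+\frac{2p+d}3,\\
\gamma_n(p,i)&=bp+\frac{2p+d-3}{n+3}+\frac{\delta_i}2\Big(\frac1{n+3}+\frac{(1+b)(n+1)}{d_n}\Big)\qquad(n\geq2).
\end{aligned}
\end{equation}
As $2i\leq n$, both $\delta_i$ and $\delta_i/d_n$ are nondecreasing in $p$. Hence $\gamma_n(\ell+1,i)\geq\gamma_n(\ell,i)+b$. The lemma now follows from the elementary inequality
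\begin{equation}\label{eq:elem}
\gamma_n(\ell,i)-\frac{2\alpha\tau_i}{h_n}\geq c_nb,
\end{equation}
which is verified in \S\ref{sec:elem}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gf}]
Part (1) is immediate from $\cL_{-1}X=0$ and Lemma \ref{lem:coer}.

For part (2), let $g_n$ and $g_n'$ be the weights for $p=\ell$ and $p=\ell+1$. With $N=2\ell+d\geq11$ we have $r_n:=g'_n/g_n=1+n/N$. We define
\[
u^2=\sum_nc_ng_n\|R_n\|^2,\qquad v^2=\sum_n(c_n+2)g'_n\|\Phi_n\|^2,\qquad \eta_n=|\theta_{n+2}|^2\frac{g_{n+2}}{g_n'} .
\]
We apply Lemma \ref{lem:coer} to both equations in \eqref{eq:rec}. Lemma \ref{lem:M} and the Cauchy-Schwarz inequality give
\begin{equation}\label{eq:loop}
u\leq4\alpha\sqrt\kappa\,U_1v,\qquad v\leq\frac{4\alpha\sqrt\kappa}b\,(U_2+U_3)\,u,
\end{equation}
where
\[
U_1^2=\sup_n\frac{\eta_n}{(c_n+2)c_{n+2}},\quad
U_2^2=\sup_n\frac{r_n/h_n^2}{c_n(c_n+2)},\quad
U_3^2=\sup_n\frac{\eta_nr_nr_{n+2}}{c_n(c_{n+2}+2)} .
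\]

By \eqref{eq:const}, $N/(1+b)\leq\frac38(2\ell+5)$. Writing $h=h_n$, we get
\[
\eta_n\leq\frac{(n+2)N}{(1+b)h^2(h+2)^2}\leq\frac38\,\frac{(h-\ell)(2\ell+5)}{h^2(h+2)^2}.
\]
For $n=0$ we have $h=\ell+2$, and this bound is largest at $\ell=3$. For $n\geq2$ we use
\[
(h-\ell)(2\ell+5)\leq\frac{(2h+5)^2}8,\qquad r_n\leq\frac{h+6}{11},\qquad r_{n+2}\leq\frac{h+8}{11}.
\]
The resulting bounds for $\eta_n$, $r_n/h^2$ and $\eta_nr_nr_{n+2}$ decrease in $h$, so they are largest at $h=7$. This gives the following upper bounds, listed with the corresponding denominators in $U_1^2,U_2^2,U_3^2$.
\[
\begin{array}{c|ccc|ccc}
&\eta_n&r_n/h_n^2&\eta_nr_nr_{n+2}&\multicolumn{3}{c}{\text{denominators}}\\\hline
n=0&0.0068&0.04&0.0081&5.04&9.24&7.04\\
n\geq2&0.0043&0.0242&0.0070&3.84&3.84&3.84
\end{array}
\]
Thus $U_1\leq0.037$, $U_2\leq0.08$ and $U_3\leq0.043$. Finally, $16\alpha^2\kappa/b=128(1+b)/b\leq204.8$, so \eqref{eq:loop} yields
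\[
u\leq204.8\cdot0.037\cdot0.123\,u\leq0.94\,u .
\]
Hence $u=0$, and $a$ vanishes.
\end{proof}

\section{Nonlinear stability}

\noindent We follow the scheme of \cite{Don14}, adding the propagation of the gauge condition.

\begin{proof}[Proof of Theorem \ref{thm:nonlin}]
Let $D$ and $F$ now refer to $A(t-T,x)$. Write $\tilde A=A(t-T,x)+a$ and $\cG=D^\mu a_\mu$. We solve the semilinear wave system
\begin{equation}\label{eq:red}
\Box a_\nu+2[a^\mu,F_{\mu\nu}]+D^\mu[a_\mu,a_\nu]+\big[a^\mu,D_\mu a_\nu-D_\nu a_\mu+[a_\mu,a_\nu]\big]=0 .
\end{equation}
At $t=1$ we prescribe $a_j$ and $\partial_ta_j$ according to $\hat A$ and $\hat E$, together with $a_0=0$ and $\partial_ta_0=D_ja_j$.

Eq.~\eqref{eq:red} says that $\tilde D^\mu\tilde F_{\mu\nu}=-D_\nu\cG$. Taking the divergence, we get the linear wave equation $\tilde D^\nu D_\nu\cG=0$. At $t=1$ we have $\cG=0$ by the choice of data, and $\partial_t\cG=0$ by the constraint on $\hat E$. So $\cG$ vanishes identically, and $\tilde A$ solves Eq.~\eqref{eq:YM}.

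We introduce
\[
\tau=\log\frac{1-T}{t-T},\qquad \xi=\frac x{t-T},\qquad U=\big((t-T)a,\,-(t-T)^2\partial_ta\big).
\]
Eq.~\eqref{eq:red} becomes $\partial_\tau U=\mathbf LU+\mathbf N(U)$ on the $\Gamma$-invariant subspace of $H^s\times H^{s-1}(B_1)$. Here $\mathbf L$ is the generator of Lemma \ref{lem:sg} for Eq.~\eqref{eq:gf}. The map $\mathbf N$ is a sum of bounded quadratic and cubic maps, because $H^{s-1}$ is an algebra. Neither $\mathbf L$ nor $\mathbf N$ depends on $T$.

By Lemma \ref{lem:sg}, the spectrum of $\mathbf L$ in $\Re\lambda\geq0$ consists of finitely many eigenvalues with smooth generalized eigenfunctions. There are no such eigenvalues in the high types, by Proposition \ref{prop:gauge}. The nontrivial low types are absent, since $\Gamma$ is admissible. In the type $[0]$ the condition $\cG=0$ is automatic. So by (E) and Lemma \ref{lem:simple}, the only such eigenvalue is $1$, and it is algebraically simple.

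Let $\mathbf g$ be the eigenvector given by $\partial_tA$, and let $\mathbf P$ be the spectral projection onto it. Then $\|e^{\tau\mathbf L}(1-\mathbf P)\|\lesssim e^{-\omega_0\tau}$ for some $\omega_0>0$. For small $U_0$, the contraction principle gives a solution of
\begin{multline*}
U(\tau)=e^{\tau\mathbf L}(1-\mathbf P)U_0+\int_0^\tau e^{(\tau-\tau')\mathbf L}(1-\mathbf P)\mathbf N(U(\tau'))\,d\tau'\\
-\int_\tau^\infty e^{\tau-\tau'}\mathbf P\mathbf N(U(\tau'))\,d\tau'
\end{multline*}
with $\|U(\tau)\|\lesssim e^{-\omega_0\tau}\|U_0\|$. It depends continuously on $U_0$. It has initial value $U_0$ precisely when
\begin{equation}\label{eq:corr}
\mathbf PU_0+\int_0^\infty e^{-\tau'}\mathbf P\mathbf N(U(\tau'))\,d\tau'=0 .
\end{equation}

Our data depend continuously on $T$ and satisfy $U_0=T\mathbf g+O(\delta+T^2)$, by Taylor's formula. Hence the left-hand side of Eq.~\eqref{eq:corr} is a real multiple of $\mathbf g$, with a continuous coefficient of the form $T+O(\delta+T^2)$. By the intermediate value theorem it vanishes for some $|T|\leq C\delta$. This gives the solution and the estimate. Smoothness follows from persistence of regularity for Eq.~\eqref{eq:red}. The last assertion follows from Sobolev embedding and the formula for $F_{ij}$.
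\end{proof}

\section{Appendix}

\subsection{Verification of inequality \eqref{eq:elem}}\label{sec:elem}
We write $b=\frac53+\beta$. By \eqref{eq:const} and the values at $d=5$,
\[
\beta\geq0,\qquad d\leq5+\beta,\qquad\alpha\leq\tfrac83+\tfrac\beta2,\qquad4\alpha\kappa=8b+\tfrac13(8d+16).
\]

We first reduce to $i\leq1$ and $\ell=3$. For $i\geq1$, raising $i$ by one increases $\gamma_n(\ell,i)$ by at least $15/(n+3)$, and it increases $2\alpha\tau_i/h_n$ by the smaller amount $4\alpha/h_n$. So we may assume $i\leq1$. The derivative of $\gamma_n(\ell,i)$ in $\ell$ is at least $b$, while that of $2\alpha\tau_i/h_n$ is at most $2\alpha/5<b$. So we may assume $\ell=3$.

For $n=0$, the left-hand side of \eqref{eq:elem} equals $\frac{12}5b+\frac{14}{15}-\frac d5$, which is at least $\frac{11}5b+\frac4{15}$.

For $n\geq2$ and $i=0$, we multiply by $n+5$. The claim becomes
\[
\frac95b(n+5)+(d+3)\frac{n+5}{n+3}-8b-\frac{8d+16}3\geq0 .
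\]
This expression increases for $n\geq2$. At $n=2$ it equals $\frac{23}5b-\frac{19d+17}{15}\geq\frac15+\frac{10}3\beta$.

For $n\geq2$ and $i=1$, we have $\delta_1=2(d+6)$ and $d_n=n(n+d+4)$. Since $\frac{d+6}{n+d+4}\geq\frac{11}{n+9}$, it suffices to show that
\[
\frac95b(n+5)+(2d+9)\frac{n+5}{n+3}+11(1+b)\frac{(n+1)(n+5)}{n(n+9)}-(12b+4d+8+10\alpha)\geq0 .
\]
At $n=2$ this expression equals $11.1\,b+15.1-1.2\,d-10\alpha\geq\frac{14}{15}+4\beta$. For $n\geq4$, the sum of the first two terms increases in $n$. The third term is at least $9(1+b)$, because $2n^2-15n+55>0$. So the expression is at least
\[
\tfrac{66}5b+\tfrac{88}7-\tfrac{10}7d-10\alpha\geq\tfrac{16}{21}+6\beta .
\]
This proves \eqref{eq:elem}.

\subsection{The linear flow in similarity coordinates}
Both $\Box\chi=0$ and Eq.~\eqref{eq:gf} have the form
\[
\partial_t^2w=\Delta w+c^j\partial_jw+cw,
\]
with smooth matrix coefficients that are homogeneous of degrees $-1$ and $-2$. In the variables $\tau=-\log t$, $\xi=x/t$ and $U=(u,v)=(tw,-t^2\partial_tw)$, this reads $\partial_\tau U=\mathbf LU$, where
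\[
\mathbf LU=\big(-u-\xi\cdot\nabla u+v,\ \Delta u+c^j\partial_ju+cu-2v-\xi\cdot\nabla v\big)
\]
and the coefficients are evaluated at $(1,\xi)$. An eigenvalue $\lambda$ corresponds to a solution $w$ that is homogeneous of degree $-\lambda-1$. The argument below, dissipativity up to a compact operator, is well known, see e.g.\ \cite{MRRS22}.

\begin{lem}\label{lem:sg}
For all large integers $s$, the operator $\mathbf L$ generates a strongly continuous semigroup on $H^s\times H^{s-1}(B_1)$ with essential growth bound at most $-2$. Its spectrum in $\Re\lambda>-2$ consists of isolated eigenvalues of finite algebraic multiplicity, and their generalized eigenfunctions are smooth. The same holds on the subspaces of high fields and of $\Gamma$-invariant fields.
\end{lem}

\begin{proof}
For $c^j=c=0$ the semigroup is the rescaled free wave flow in the cone. Smooth functions form a dense invariant subspace, hence a core. The remaining terms are bounded perturbations.

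We use the norm $\|U\|^2=\|\nabla^su\|_{L^2}^2+\|\nabla^{s-1}v\|_{L^2}^2+\|U\|_{L^2}^2$. In the top-order part of $\Re\langle\mathbf LU,U\rangle$, integration by parts produces the factor $\frac d2-s-1$ and the boundary term
\[
\int_{\mathbb S^{d-1}}\Big(\Re\langle\partial_r\nabla^{s-1}u,\nabla^{s-1}v\rangle-\tfrac12|\nabla^su|^2-\tfrac12|\nabla^{s-1}v|^2\Big)\leq0 .
\]
The leading contribution of $c^j\partial_ju$ is bounded by $C\|U\|^2$, with $C$ independent of $s$. All other terms are of lower order. By interpolation,
\[
\Re\langle\mathbf LU,U\rangle\leq\big(C+\tfrac d2-s\big)\|U\|^2+C_s\|U\|_{L^2}^2 .
\]
The last term equals $\langle\mathbf KU,U\rangle$ for a compact operator $\mathbf K$. So $\|e^{\tau(\mathbf L-\mathbf K)}\|\leq e^{-2\tau}$ for large $s$, and $e^{\tau\mathbf L}$ differs from this semigroup by a compact operator. The spectral assertions follow from \cite[\S V.3]{EN00}.

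The spectral projections for two large values of $s$ agree on the smaller space, which is dense in the larger one. As their ranges are finite-dimensional, the ranges coincide, and so they consist of smooth functions. Finally, the semigroup commutes with the action of $\mathrm O(d)$.
\end{proof}

\subsection{Simplicity of the eigenvalue $1$}
The following fact is known from the equivariant theory \cite{Don14,Glo22,DO24}. We include a short proof in our setting.

\begin{lem}\label{lem:simple}
There is no smooth $\tilde a$ of type $[0]$, homogeneous of degree $-2$, such that $\tilde a+(\log t)\,\partial_tA$ solves Eq.~\eqref{eq:gf}.
\end{lem}

\begin{proof}
Suppose otherwise. Note that $\partial_tA_j$ is a multiple of $tQ^{-2}x\wedge e_j$, and that $\log(Q/t^2)$ is smooth and of degree $0$. The argument of Lemma \ref{lem:exp} applies to the resulting inhomogeneous equation. So a multiple of the solution has the form
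\[
\Big(\partial_\lambda\big|_{\lambda=1}\,tQ^{-\frac{\lambda+3}2}+t\sum_{k=1,3,\dots}p_k\,Q^{-\frac{k+3}2}|x|^{k-1}\Big)\,x\wedge e_j,\qquad\limsup|p_k|^{1/k}\leq1 .
\]
On the type $[0]$ we have $\cT=3\kappa$, $M=24|x|^2$ and $x\cdot a=0$. Eqs.~\eqref{eq:box} and \eqref{eq:const} therefore give
\begin{gather*}
2(d+2)p_3=7b+d+2,\qquad4(d+4)p_5=2(9b+d+14)p_3-10(1+b),\\
(k+1)(k+d+1)p_{k+2}=(k-1)\big(b(k+6)+2k+d+8\big)p_k-(1+b)(k-3)(k+7)p_{k-2},
\end{gather*}
where the last relation holds for $k\geq5$.

Since $7b+d+2\geq7(1+b)$ and $b\geq d-\frac{10}3$, we get $p_5\geq\frac43p_3>0$. If $p_k\geq\frac54p_{k-2}>0$, then the product $(k+1)(k+d+1)(p_{k+2}/p_k-\frac54)$ is at least
\[
b\,(0.2k^2+1.8k+10.8)-0.05k^2-0.25dk-2.25d .
\]
This is positive because $b\geq d/3$. By induction, $p_{k+2}\geq\frac54p_k$ for all odd $k\geq3$, which contradicts the bound on $p_k$.
\end{proof}

\begin{thebibliography}{99}

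\bibitem{B02} P.~Bizo\'n, \emph{Formation of singularities in Yang-Mills equations}, Acta Phys. Polon. B \textbf{33} (2002), 1893--1922.

\bibitem{BB15} P.~Bizo\'n and P.~Biernat, \emph{Generic self-similar blowup for equivariant wave maps and Yang-Mills fields in higher dimensions}, Comm. Math. Phys. \textbf{338} (2015), 1443--1450.

\bibitem{CL55} E.~A.~Coddington and N.~Levinson, \emph{Theory of ordinary differential equations}, McGraw-Hill, 1955.

\bibitem{CDG17} O.~Costin, R.~Donninger and I.~Glogi\'c, \emph{Mode stability of self-similar wave maps in higher dimensions}, Comm. Math. Phys. \textbf{351} (2017), 959--972.

\bibitem{CDGH16} O.~Costin, R.~Donninger, I.~Glogi\'c and M.~Huang, \emph{On the stability of self-similar solutions to nonlinear wave equations}, Comm. Math. Phys. \textbf{343} (2016), 299--310; arXiv:1502.06280.

\bibitem{Don14} R.~Donninger, \emph{Stable self-similar blowup in energy supercritical Yang-Mills theory}, Math. Z. \textbf{278} (2014), 1005--1032.

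\bibitem{DM26a} R.~Donninger and F.~Moscatelli, \emph{Mode stability of self-similar wave maps without symmetry in higher dimensions}, arXiv:2601.19515.

\bibitem{DM26b} R.~Donninger and F.~Moscatelli, \emph{Blowup stability of wave maps without symmetry}, arXiv:2601.19516.

\bibitem{DO24} R.~Donninger and M.~Ostermann, \emph{On stable self-similar blowup for corotational wave maps and equivariant Yang-Mills connections}, arXiv:2409.14733.

\bibitem{EN00} K.-J.~Engel and R.~Nagel, \emph{One-parameter semigroups for linear evolution equations}, Springer, 2000.

\bibitem{Glo22} I.~Glogi\'c, \emph{Stable blowup for the supercritical hyperbolic Yang-Mills equations}, Adv. Math. \textbf{408} (2022); arXiv:2104.01839.

\bibitem{Glo24} I.~Glogi\'c, \emph{Global-in-space stability of singularity formation for Yang-Mills fields in higher dimensions}, J. Differential Equations \textbf{408} (2024); arXiv:2305.10312.

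\bibitem{GW09} R.~Goodman and N.~R.~Wallach, \emph{Symmetry, representations, and invariants}, Springer, 2009.

\bibitem{GW26} J.~E.~Greilhuber and D.~Wallauch, \emph{On the mode stability of a self-similar blow-up of Yang-Mills heat flow in five dimensions}, arXiv:2611.28320.

\bibitem{MRRS22} F.~Merle, P.~Rapha\"el, I.~Rodnianski and J.~Szeftel, \emph{On blow up for the energy super critical defocusing nonlinear Schr\"odinger equations}, Invent. Math. \textbf{227} (2022), 247--413.

\bibitem{WKD25} M.~Weissenbacher, H.~Koch and R.~Donninger, \emph{Mode stability of blow-up for wave maps in the absence of symmetry}, arXiv:2503.02632.

\end{thebibliography}

\end{document}
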